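\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\divi}{div}

\title[Cubic threefolds with non-torsion Fano cycle]{N\'eron--Tate heights and cubic threefolds with non-torsion Fano cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
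Let $F$ be the surface of lines on a smooth cubic threefold, embedded in the intermediate Jacobian. We prove that the cycle $F-F^-$ has infinite order modulo algebraic equivalence for the Fermat cubic. This is the analogue for cubic threefolds of the theorem of Harris and Bloch on the Fermat quartic curve. More generally, we show that $F-F^-$ has infinite order in the Chow group for every smooth cubic of the form $f(a,b,c)+g(s,t)=0$, and infinite order modulo algebraic equivalence for all of them outside an explicit countable set. The proof produces a linear form on the Chow group whose value on $F$ is a positive multiple of the N\'eron--Tate height of an ample divisor in an abelian threefold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\mathbb P^4$ be a smooth complex cubic threefold and let $F$ be its Fano surface of lines. The Albanese variety $J$ of $F$ is the five-dimensional intermediate Jacobian of $X$, and the Albanese map is an embedding $F\hookrightarrow J$, well defined up to translation. Write $F^-=[-1]_*F$. The \emph{Fano cycle} $F-F^-$ is homologous to zero. It is the counterpart of the Ceresa cycle $C-C^-$ of a curve in its Jacobian \cite{Cer}. Van der Geer and Kouvidakis \cite{GK} proved that it is not algebraically trivial when $X$ is very general, and Collino, Naranjo and Pirola \cite{CNP} proved that the primitive part of the associated normal function is not torsion.

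These results do not decide what happens for any prescribed cubic. For curves, the first such case was settled by Harris \cite{Har} and Bloch \cite{Blo1}: the Ceresa cycle of the Fermat quartic has infinite order modulo algebraic equivalence. As far as we know, the corresponding problem for cubic threefolds has remained open, both for the Fermat cubic and for every other explicitly given one. We solve it for the Fermat cubic, and we treat at the same time the whole one-parameter family of cubics whose equation is a sum of forms in three and in two variables.

\begin{thm}[see Section~\ref{Sproof}]\label{Tmain}
Let $X\subset\mathbb P^4_\C$ be a smooth cubic threefold with equation $f(a,b,c)+g(s,t)=0$.
\begin{enumerate}
\item\label{main1} For every Albanese embedding of $F$, the cycle $F-F^-$ has infinite order modulo rational equivalence.
\item\label{main2} If the plane cubic $f=0$ is not isogenous to the Fermat cubic curve, then $F-F^-$ has infinite order modulo algebraic equivalence.
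\item\label{main3} If $X$ is the Fermat cubic threefold, then $F-F^-$ has infinite order modulo algebraic equivalence.
\end{enumerate}
\end{thm}

Let $E$ be the Fermat cubic curve. For $X$ as in the theorem, $F$ maps onto an ample divisor $S\subset E^3$. Complex multiplication provides a divisor class $Q$ on $E^3\times E^3$, with coefficients in $\Q(\sqrt{-3})$, which is ample on the diagonal and whose cube is the product of a $(3,0)$-form on one factor and a $(0,3)$-form on the other. Such forms vanish on a surface. We prove the analogous vanishing on the reduction of $S$ at every prime, and deduce that the canonical height with respect to $Q$ is well defined on $\CH_2(E^3\times S)$. Its value on the diagonal of $S$ is positive, by Zhang's solution of the Bogomolov conjecture \cite{Zh98}. Finally, we use the automorphisms of $X$ to express this value as a linear function of $F-F^-$. No period or $L$-value needs to be computed.

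\begin{remark}
Part \eqref{main1} says that a non-isotrivial family has no torsion fibre at all. For Ceresa cycles, torsion fibres can be Zariski dense in a family \cite{LS1}. In the other direction, Shnidman and Sweeting \cite{SS} prove non-vanishing for $100\%$ of the plane quartics with $S_4$-symmetry over a number field, and raise the problem of doing so for the whole family. General results on heights in families \cite{GZ} give many non-torsion fibres but do not identify them. Fassina \cite{Fas} has recently studied the rank of the Fano normal function through an infinitesimal computation at the Fermat cubic, whereas we are concerned with the cycle on that cubic itself.
\end{remark}

\begin{remark}
Several ideas in the proof have precedents. That heights against everywhere trivial classes respect rational equivalence is the mechanism behind the pairing of Beilinson \cite{Bei} and Bloch \cite{Blo2}. For curves, Zhang \cite{Zh10} related the height of the modified diagonal to the Bogomolov conjecture. That automorphisms confine a canonical cycle class to the invariant part of cohomology was used in \cite{BLLS,BS,LS2} to prove that Ceresa classes are torsion. We use it to remove the algebraic part of an intermediate Jacobian.
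\end{remark}

\begin{remark}
We do not know whether the Fano cycle has infinite order for every smooth cubic threefold. Within our family, when $f=0$ is isogenous but not isomorphic to $E$, we prove only \eqref{main1}.
\end{remark}

\subsection*{Outline of the paper}
In Section~\ref{Sheights} we construct the height on $\CH_2(E^3\times S)$ for surfaces $S$ which we call admissible, and study its variation in families. In Section~\ref{Slines} we parametrize the lines on our cubics and show that the resulting surface $S$ is admissible. In Section~\ref{Sfano} we prove Theorem~\ref{Tmain} and give an application to the modified diagonal of $F$.

\subsection*{Conventions}
Chow groups have rational coefficients. We fix $\Qbar\subset\C$, a primitive cube root of unity $\omega$, and we put $K=\Q(\omega)$. Varieties are over $\Qbar$ unless stated otherwise. Cohomology is rational Betti cohomology in characteristic zero, and $\ell$-adic cohomology with $\ell\neq p$ in characteristic $p$.

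\section{Heights which respect rational equivalence}\label{Sheights}

Let $E$ be the projective curve $x^3+y^3=1$, with origin the flex $O=(1:-1:0)$. Then $[-1](x,y)=(y,x)$, and $\Z[\omega]$ acts on $E$ through $[\omega](x,y)=(\omega x,\omega y)$. Over a large enough number field, $E$ has good reduction everywhere. We set $B=E^3$, with projections $z_1,z_2,z_3$ and the diagonal action of $\Z[\omega]$.

\subsection{Canonical heights}
Let $P$ be a power of $E$. Over a large enough number field $k$, a symmetric line bundle $L$ on $P$ extends canonically to a Hermitian line bundle $\overline L$ on the abelian scheme over $\mathcal O_k$, with translation-invariant curvature forms. This extension is compatible with tensor products and with pullback by homomorphisms. For a $2$-cycle $Y$ on $P$ with Zariski closure $\mathcal Y$, put
$$h_L(Y)=\frac1{[k:\Q]}\,\widehat{\deg}\left(\hat c_1(\overline L)^3\mid\mathcal Y\right),$$
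as in \cite{BGS}. This is a cubic form in $L$. We extend it to $K$-linear combinations of symmetric line bundles, with values in $\C$. For a homomorphism $u$ we have $h_{u^*L}(Y)=h_L(u_*Y)$. We need three further facts.

\begin{itemize}
\item[(H1)] Let $\mathcal V$ be an integral, projective and flat $\mathcal O_k$-scheme of relative dimension $3$ which maps to the abelian scheme, and let $f$ be a non-zero rational function on $\mathcal V$. Then $\widehat{\deg}(\hat c_1(\overline L)^3\mid\divi f)$ is the sum over the complex embeddings of $k$ of the integrals $\int\log|f|\,c_1(\overline L)^3$. A vertical prime divisor over a prime $\mathfrak p$ has height equal to its $L$-degree times $\log\#(\mathcal O_k/\mathfrak p)$. See \cite[\S\S2.3, 3.2]{BGS}.
\item[(H2)] Let $T$ be a smooth projective curve and $Y\subset T\times P$ an integral threefold dominating $T$. Then $t\mapsto h_L(Y_t)$ differs by a bounded function on $T(\Qbar)$ from the Weil height attached to the divisor class $\pr_{T*}(L^3\cdot Y)$. For $L$ very ample this is the comparison between the height of a cycle and that of its Chow form \cite[\S4.3]{BGS}. The general case follows by polarizing the cubic form.
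\item[(H3)] If $L$ is ample and symmetric and $Y$ is an integral surface which is not a translate of an abelian subvariety, then $h_L(Y)>0$. This is Zhang's theorem \cite{Zh95,Zh98}.
\end{itemize}

\subsection{The class $Q$}
Let $\Theta_E=\mathcal O_E(O)$, and let $\mathcal P_E$ be the Poincar\'e bundle on $E\times E$, normalized so that its restriction to the diagonal is $2\Theta_E$. The class $([\alpha]\times1)^*\mathcal P_E$ is additive in $\alpha\in\Z[\omega]$, and its restriction to the diagonal is $(\alpha+\bar\alpha)\Theta_E$.

\begin{defn}
Put $Q_E=\frac13\sum_{j=0}^2\omega^{-j}([\omega^j]\times1)^*\mathcal P_E\in\Pic(E\times E)\otimes_\Z K$, and
$$Q=\sum_{i=1}^3(z_i\times z_i)^*Q_E\in\Pic(B\times B)\otimes_\Z K.$$
\end{defn}

Then $([\alpha]\times1)^*Q=\alpha Q$, and the restriction of $Q$ to the diagonal $\Delta\colon B\to B\times B$ is the ample class $\Theta=\sum z_i^*\Theta_E$. Hence
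\begin{equation}\label{EQ}
h_Q\bigl(([\alpha]\times1)_*Y\bigr)=\alpha^3h_Q(Y),\qquad h_Q(\Delta_*S)=h_\Theta(S)
\end{equation}
for $2$-cycles $Y$ on $B\times B$ and $S$ on $B$.

Let $N\subset H^3(B)$ be the subspace fixed by $[\omega]$. We use the same notation for the reductions of $B$. After extending scalars, let $\epsilon,\epsilon'$ be eigenvectors of $[\omega]$ in $H^1(E)$ with eigenvalues $\omega,\omega^2$, and let $\epsilon_i,\epsilon_i'$ be their pullbacks by $z_i$. Then $N$ has the basis
$$e=\epsilon_1\epsilon_2\epsilon_3,\qquad e'=\epsilon'_1\epsilon'_2\epsilon'_3.$$
In characteristic zero, $N$ is a Hodge structure of type $(3,0)+(0,3)$. Since $\mathcal P_E$ is fixed by $[\omega]\times[\omega]$, the cohomology class of $Q_E$ is a multiple of $\epsilon\boxtimes\epsilon'$. Therefore
\begin{equation}\label{Ecube}
\text{the cohomology class of $Q^3$ is a multiple of }e\boxtimes e',
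\end{equation}
on $B\times B$ and on each of its reductions.

\subsection{Admissible surfaces}
A cohomology class on a projective variety is \emph{null} on a closed subset $Y$ if its pullback vanishes under every morphism to $Y$ from a smooth projective variety. By the reduction of a subvariety of $B$ at a finite place of $\Qbar$ we mean the geometric special fibre of its Zariski closure.

\begin{defn}
An integral surface $S\subset B$ is \emph{admissible} if, at every finite place of $\Qbar$, all classes in $N$ are null on the reduction of $S$.
\end{defn}

This is a real condition. At a supersingular prime, the reduction of $B$ contains abelian surfaces on which $N$ does not vanish.

\begin{lemma}\label{Lnull}\leavevmode
\begin{enumerate}
\item\label{null1} Let $u\colon Y'\to Y$ be a surjective morphism of projective schemes over an algebraically closed field. If $u^*n$ is null on $Y'$, then $n$ is null on $Y$.
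\item\label{null2} In any characteristic, $N$ is null on every fibre of a non-zero homomorphism $\sum[\alpha_i]z_i\colon B\to E$ with $\alpha_i\in\Z[\omega]$.
\item\label{null3} If $S$ is admissible, so is $[\alpha](S)+b$, for $0\ne\alpha\in\Z[\omega]$ and $b\in B(\Qbar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{null1} Let $V\to Y$ be a morphism with $V$ smooth, projective and connected. Take a smooth projective alteration \cite{dJ} of a component of $V\times_YY'$ which dominates $V$. The class $n$ vanishes on it, and pullback along a surjection of smooth projective varieties is injective.

\eqref{null2} On such a fibre the $\epsilon_i$ are linearly dependent, and so are the $\epsilon_i'$.

\eqref{null3} The endomorphism $[\alpha]$ preserves $N$ and translations act trivially on it, so \eqref{null1} applies.
\end{proof}

\begin{prop}\label{Pchow}
If $S$ is admissible, then $h_Q$ induces a linear map $\CH_2(B\times S)\to\C$.
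\end{prop}

\begin{proof}
Let $V\subset B\times S$ be an integral threefold and $f$ a non-zero rational function on it. Apply (H1) to the normalization $\mathcal V$ of the Zariski closure of $V$. The horizontal part of $\divi f$ contributes $[k:\Q]\,h_Q(\divi_Vf)$. It suffices to show that the other terms vanish.

At a complex embedding, the curvature form of $Q^3$ is translation invariant. By \eqref{Ecube}, it is the product of a form on the first factor and a form of type $(3,0)$ or $(0,3)$ on the second. The latter vanishes on a surface, so the integral is zero. A vertical prime divisor of $\mathcal V$ maps, under the second projection, to the reduction of $S$. Thus $e\boxtimes e'$ vanishes on any smooth projective alteration of its geometric components, and its $Q$-degree is zero.
\end{proof}

\begin{prop}\label{Pfamily}
Let $S$ be admissible, let $T$ be a smooth projective connected curve, and let $Y\in\CH_3(T\times B\times S)$. If $\pr_{T*}(Q^3\cdot Y)=0$ in $\Pic(T)\otimes K$, then $h_Q(Y_t)$ is independent of $t\in T(\Qbar)$.
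\end{prop}

\begin{proof}
A component of $Y$ which does not dominate $T$ contributes nothing to the classes $Y_t$. It contributes nothing to $\pr_{T*}(Q^3\cdot Y)$ either, because threefolds in $B\times S$ have $Q$-degree zero. So $t\mapsto h_Q(Y_t)$ is bounded, by (H2). By Proposition~\ref{Pchow}, the rule $\sum n_t[t]\mapsto\sum n_th_Q(Y_t)$ defines a homomorphism $\Pic^0(T)(\Qbar)\to\C$. Every class of degree zero is a difference of two effective divisors whose degree is the genus of $T$. The homomorphism is therefore bounded, and hence zero.
\end{proof}

\section{Lines on the cubics $X_\lambda$}\label{Slines}

A cubic $f(a,b,c)+g(s,t)=0$ is smooth exactly when $f$ defines a smooth curve and $g$ has distinct roots. After putting $f$ in Hesse form, it becomes
$$X_\lambda:\quad a^3+b^3+c^3-3\lambda abc=(1-\lambda^3)(s^3+t^3),\qquad\lambda^3\neq1.$$
In this section $\lambda\in\Qbar$ and $X=X_\lambda$. Let $E_\lambda$ be the plane cubic defined by the left side, with a flex as origin.

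The group $G=\mu_3\times S_3$ acts on $X$. The first factor scales $(a,b,c)$, and the second is generated by $\sigma(s,t)=(\omega s,\omega^2t)$ and $\tau(s,t)=(t,s)$. Let $\sgn\colon G\to\{\pm1\}$ be the sign character of $S_3$.

We use the following standard facts about any smooth cubic threefold; see \cite{CG} and \cite[Chapter 5]{Huy}. The surface $F$ is smooth and connected, $H^1(F)\cong H^3(X)(1)$ has dimension $10$, and the restriction map $H^2(J)\to H^2(F)$ is an isomorphism.

\subsection{A parametrization}
Let $(x_i,y_i)$ be the coordinates on the $i$-th factor of $B$, with indices taken modulo $3$. Let $D_\lambda\subset B$ be the ample divisor defined by the trihomogenization of
$$x_1x_2x_3+y_1y_2y_3=\lambda.$$
Put $u_i=x_{i+1}y_{i+2}$, $v_i=y_{i+1}x_{i+2}$ and $A_i=u_is+v_it$.

\begin{lemma}\label{Lidentity}
In any characteristic, the relations $x_i^3+y_i^3=1$ and $x_1x_2x_3+y_1y_2y_3=\lambda$ imply
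\begin{equation}\label{Eidentity}
A_1^3+A_2^3+A_3^3-3\lambda A_1A_2A_3=(1-\lambda^3)(s^3+t^3).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to compare the coefficients of $s^3$ and $s^2t$. Put $p=x_1x_2x_3$ and $q=y_1y_2y_3$. Expanding $q^3=\prod(1-x_i^3)$ gives $\sum u_i^3=1-p^3-q^3$. So the coefficient of $s^3$ on the left is $1-p^3-q^3-3(p+q)pq=1-\lambda^3$.

Next put $m_i=u_i^2v_i$. Multiplying out the monomials gives
$$(p+q)\,v_iu_{i+1}u_{i+2}=x_{i+2}^3m_{i+2}+y_{i+1}^3m_{i+1}.$$
Summing over $i$ yields $\lambda\sum v_iu_{i+1}u_{i+2}=\sum m_i$. This says that the coefficient of $s^2t$ is zero.
\end{proof}

\begin{prop}\label{Pphi}
There is a morphism $\varphi\colon F\to B$ whose image is the surface $S=[1-\omega](D_\lambda)$. This surface is not a translate of an abelian subvariety. For $g\in G$ we have $\varphi\circ g=[\alpha_g]\circ\varphi$, where $\alpha_g\in\Z[\omega]^\times$ and $\alpha_g^3=\sgn(g)$.
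\end{prop}

\begin{proof}
By Lemma~\ref{Lidentity}, the equations $(a,b,c)=(A_1,A_2,A_3)$ define a line in $X$. This gives a rational map $\psi\colon D_\lambda\dashrightarrow F$, and the $u_i,v_i$ are pullbacks of functions on $F$.

For fixed $(z_2,z_3)$ outside a finite set, the equation of $D_\lambda$ is a non-zero linear form in the homogeneous coordinates of $z_1$. The same holds for the other indices. Hence no component of $D_\lambda$ is the preimage of a curve under a coordinate projection $E^3\to E^2$. In particular the functions $n_i=x_iy_i$ and $x_i^3-x_j^3$, for $i\ne j$, are defined and non-zero at every generic point of $D_\lambda$. We have
\begin{gather*}
n_i=\frac{u_1u_2u_3}{u_iv_i},\qquad x_{i+1}^3-x_{i+2}^3=u_i^3-v_i^3,\\
n_i^3-n_j^3=(x_i^3-x_j^3)(1-x_i^3-x_j^3).
\end{gather*}
So $x_iy_i$ and $x_i^3$ are rational functions of the $u_j$ and $v_j$.

The automorphism $(x,y)\mapsto(\omega x,\omega^2y)$ of $E$ is translation by a generator of $\ker[1-\omega]$, and its field of invariants is generated by $xy$ and $x^3$. Thus $[1-\omega]$, restricted to $D_\lambda$, factors through $\psi$. It follows that each component of $D_\lambda$ dominates $F$, and that there is a rational map $\varphi\colon F\dashrightarrow B$ with $\varphi\circ\psi=[1-\omega]$. It is a morphism because $F$ is smooth. Its image is not a translate of an abelian surface because $D_\lambda$ is ample.

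The formulas above show that $\varphi\circ\sigma=\varphi$. The actions of $\tau$ and of $\mu_3$ on $F$ correspond under $\psi$ to those of $[-1]$ and of the powers of $[\omega]$ on $D_\lambda$. This proves the last assertion.
\end{proof}

\subsection{Invariant cohomology}
We say that a sub-Hodge structure of $H^5(J)$ has \emph{level one} if it is contained in $H^{3,2}\oplus H^{2,3}$.

\begin{lemma}\label{Lcoh}\leavevmode
\begin{enumerate}
\item\label{coh1} We have $H^1(J)^G=0$, and $\sgn$ does not occur in $H^j(F)$ for $j\ne2$.
\item\label{coh2} Suppose that $E_\lambda$ is not isogenous to $E$, or that $\lambda=0$. Then $H^5(J)^{\Aut(X)}$ has no non-zero sub-Hodge structure of level one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\{(p_1,p_2,p_3)\in E_\lambda^3:\sum p_i=0\}$. A line in $X$ disjoint from the plane $s=t=0$ is the graph of an injective linear map $(s,t)\mapsto(a,b,c)$. This map sends the three roots of $s^3+t^3$ to three distinct collinear points of $E_\lambda$, and every such triple arises. We obtain a surjective morphism $\rho\colon F\to A$, which is $\mu_3$-invariant and $S_3$-equivariant.

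The maps $\varphi^*$ and $\rho^*$ are injective on $H^1$. The group $\mu_3$ has no invariants in the image of the first, and acts trivially on the image of the second. Counting dimensions gives
$$H^1(J)=H^1(B)\oplus H^1(A),\qquad H^1(A)=H^1(E_\lambda)\otimes\mathrm{std},$$
where $\mathrm{std}$ is the two-dimensional representation of $S_3$. Neither the trivial character nor $\sgn$ occurs here. Together with Poincar\'e duality, this proves \eqref{coh1}.

The element $\sigma$ acts trivially on $H^*(B)$ and has no invariants in $H^1(A)$ or $H^3(A)$. The group $\mu_3$ has no invariants in $H^1(B)$ or $H^5(B)$. So $H^5(J)^G\subset N\otimes H^2(A)$. The group $S_3$ acts on $N$ by $\sgn$, and the $\sgn$-isotypic part of $H^2(A)$ is $\Sym^2H^1(E_\lambda)$. Therefore
$$H^5(J)^G=N\otimes\Sym^2H^1(E_\lambda).$$
The field $K$ acts on $N$ by Hodge endomorphisms, and $N$ has rank one over $K$. The largest sub-Hodge structure of level one in the tensor product is $K$-stable. It corresponds to a $K$-subspace of $\Sym^2H^1(E_\lambda,K)$ whose complex span lies in $\Sym^2H^{0,1}(E_\lambda)$. If this subspace is non-zero, then the line $H^{0,1}(E_\lambda)$ is defined over $K$. In that case the period ratio of $E_\lambda$ lies in $K$, and $E_\lambda$ is isogenous to $E$.

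If $\lambda=0$, the diagonal group $\mu_3^5$ acts on $X$. By Griffiths' residue description, it acts on $H^{2,1}(X)\cong H^{1,0}(J)$ through the characters $\chi_i=\mathbf 1+\delta_i\in(\Z/3)^5$, where $\delta_1,\dots,\delta_5$ is the standard basis and $\mathbf 1=\sum\delta_i$. Suppose $\sum_{i\in I}\chi_i=\sum_{i\in I'}\chi_i$ with $\#I+\#I'=5$. Then the difference of the indicator functions of $I$ and $I'$ is constant, so one of the two sets is empty. The invariants in $H^5(J,\C)$ thus lie in $H^{5,0}\oplus H^{0,5}$.
\end{proof}

\begin{remark}
These Fano surfaces and their Albanese varieties were studied by Roulleau \cite{Rou}. As $\lambda$ varies, $\rho\circ\psi$ gives a dominant rational map from $E^3$ to the fibre square of the Hesse pencil. The relation between these two threefolds goes back to Schoen \cite{Sch}.
\end{remark}

\subsection{Reduction at the finite places}

\begin{prop}\label{Padmissible}
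For every $\lambda\in\Qbar$ with $\lambda^3\ne1$, the surface $S=\varphi(F)$ is admissible.
\end{prop}

\begin{proof}
Fix a finite place, of residue characteristic $p$, and denote reduction by a bar. By Lemma~\ref{Lnull}\eqref{null1}, it is enough to show that $N$ is null on $\overline S$ or that it is null on each component of $\overline{D_\lambda}$.

\emph{Case 1: $p\ne3$, and $\lambda^3-1$ is a unit.} Then $X$ has smooth reduction, and its relative Fano scheme is smooth and projective \cite{AK}. The map $\varphi$ extends to it by the N\'eron mapping property, and $\overline S$ is the image of the special fibre $\overline F$. In characteristic zero $\varphi^*N=0$, since $H^{3,0}(F)=0$. By smooth proper base change, the same holds on $\overline F$.

\emph{Case 2: $p\ne3$, and $\lambda$ is not integral.} The plane model of $E$ is smooth, and $\overline{D_\lambda}$ is contained in the locus where some $z_i$ lies on the line at infinity. Lemma~\ref{Lnull}\eqref{null2} applies.

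\emph{Case 3: $p\ne3$, $\lambda$ is integral, and $\bar\lambda^3=1$.} Components at infinity are treated as in Case 2. On any other component, \eqref{Eidentity} reads
$$\prod_{j=0}^2\left(\bar\lambda A_1+\omega^jA_2+\omega^{2j}A_3\right)=0.$$
Hence $\sum c_iA_i=0$ for some cube roots of unity $c_i$. Subtracting the coefficient of $t$ from that of $s$ shows that the matrix with rows $(x_i,y_i,c_i)$ has determinant zero. So the three points $[c_i^{-1}]z_i=(x_i:y_i:c_i)$ are collinear. Either their sum is zero or two of them coincide, and Lemma~\ref{Lnull}\eqref{null2} applies in both cases.

\emph{Case 4: $p=3$.} Choose $\gamma$ with $\gamma^3=4$, and put $x=\gamma(1+r)/(2w)$ and $y=\gamma(1-r)/(2w)$. Writing $s_1,s_2$ for the elementary symmetric functions in three variables, we get
$$E:\ w^3=1+3r^2,\qquad D_\lambda:\ 1+s_2(r)=\lambda w_1w_2w_3.$$
Let $\pi=\omega-1$, so that $\pi^2=-3\omega$. Substitute $w=1+\pi\xi$ and $r=\sqrt{-\omega\pi}\,\eta$. The equation of $E$ becomes
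$$\eta^2=\xi^3-\omega^2\pi\xi^2-\omega^2\xi.$$
Its reduction is the smooth curve $\eta^2=\xi^3-\xi$, on which $[\omega]$ acts by $(\xi,\eta)\mapsto(\xi-1,\eta)$. The equation of $D_\lambda$ becomes
\begin{equation}\label{Ethree}
1-\lambda=\pi\omega\,s_2(\eta)+\pi\lambda\left(s_1(\xi)+\pi s_2(\xi)+\pi^2\xi_1\xi_2\xi_3\right).
\end{equation}
Components of $\overline{D_\lambda}$ on which some $z_i$ equals $O$ are covered by Lemma~\ref{Lnull}\eqref{null2}. If $(1-\lambda)/\pi$ is not integral, there are no others. Indeed, both $\pi/(1-\lambda)$ and $\pi\lambda/(1-\lambda)$ then reduce to zero, so \eqref{Ethree} reduces to $1=0$ on the affine part.

Suppose then that $(1-\lambda)/\pi$ is integral, with reduction $\kappa$. The remaining components lie in the closure of the affine surface
\begin{equation}\label{Ereduced}
s_1(\xi)=\kappa-s_2(\eta).
\end{equation}
Let $\Gamma$ be the group of automorphisms $([\omega^{j_1}],[\omega^{j_2}],[\omega^{j_3}])$ of $\overline B$ with $j_1+j_2+j_3\equiv0\bmod3$. It fixes $N$ pointwise, so $N$ is pulled back from $H^3(\overline B/\Gamma)$. The affine part of $\overline B/\Gamma$ has coordinates $\eta_1,\eta_2,\eta_3$ and $\zeta=s_1(\xi)$, subject to
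$$\zeta^3-\zeta=\eta_1^2+\eta_2^2+\eta_3^2=s_1(\eta)^2+s_2(\eta).$$
The image of \eqref{Ereduced} is thus isomorphic to the surface
$$\Sigma:\quad s_1(\eta)^2+s_2(\eta)^3=\kappa^3-\kappa$$
in $\mathbb A^3$. Let $\beta$ be the cube root of $\kappa^3-\kappa$. The points of $\Sigma$ are those where $s_1(\eta)=\nu^3$ and $s_2(\eta)=\beta-\nu^2$ for some $\nu$. In characteristic $3$ we have
$$s_2(\eta)=s_1(\eta)(\eta_1+\eta_2)-(\eta_1-\eta_2)^2.$$
So the locus $\nu=0$ is a curve, and its complement in $\Sigma$ is parametrized by $(\nu,\eta_1-\eta_2)\in\mathbb G_m\times\mathbb A^1$. The closure of $\Sigma$ in $\overline B/\Gamma$ is therefore the image of a smooth projective rational surface. Such a surface has $H^3=0$. By Lemma~\ref{Lnull}\eqref{null1}, every class of degree $3$ is null on the closure of $\Sigma$, and hence $N$ is null on its preimage.
\end{proof}

\section{The Fano cycle}\label{Sfano}

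\subsection{A linear form on the Chow group}
We keep the notation of Section~\ref{Slines}. Let $m=\#\Aut(X)$ and choose a point $o\in F$. Let $\iota\colon F\to J$ send $x$ to the Albanese image of the zero-cycle $\sum_{g\in\Aut(X)}([x]-[go])$. This is a translate of $m$ times an Albanese embedding, and it is equivariant for the action of $\Aut(X)$ on $J$ by group automorphisms. The cycle $Z=\iota_*[F]$ is thus $\Aut(X)$-invariant.

\begin{prop}\label{PPhi}
There is a linear map $\Phi\colon\CH_2(J)\to\C$ with the following properties.
\begin{enumerate}
\item\label{Phi1} $\Phi(Z)>0$.
\item\label{Phi2} $\Phi([n]_*z)=n^5\Phi(z)$ for all $n\in\Z$.
\item\label{Phi3} Let $T$ be a smooth projective connected curve and $\mathcal Z\in\CH_3(T\times J)$. If the induced map $\mathcal Z^*\colon H^5(J)\to H^1(T)$ vanishes on $H^5(J)^{\Aut(X)}$, then $\Phi(\mathcal Z_t)$ is independent of $t\in T(\Qbar)$.
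\end{enumerate}
\end{prop}

The proof needs one lemma. For $g\in G$ let $\Gamma_g=\{(gx,x)\}\subset F\times F$, and consider the projector
$$\Pi=\frac1{\#G}\sum_{g\in G}\sgn(g)\,\Gamma_g\in\CH^2(F\times F).$$

\begin{lemma}\label{LXi}
There is a class $\Xi\in\CH^2(J\times F)$ with $(\iota\times1)^*\Xi=\Pi$ and $([n]\times1)^*\Xi=n^2\Xi$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
We regard a class in $\CH^2(Y\times F)$ as a morphism of Chow motives $\mathfrak h(F)\to\mathfrak h(Y)$. Let $\mathcal P$ be the Poincar\'e class on $J\times J$ attached to a $G$-invariant polarization. Put $R=(1\times\iota)^*\mathcal P^2$ and $U=\iota^*\circ R=(\iota\times\iota)^*\mathcal P^2$. Then $[n]^*\circ R=n^2R$, and $U$ commutes with $G$.

The cohomology class of $\mathcal P^2$ is a non-degenerate tensor in $H^2(J)\otimes H^2(J)$, and $\iota^*$ is an isomorphism on $H^2$. So $U$ acts invertibly on $H^2(F)$. By Lemma~\ref{Lcoh}\eqref{coh1}, the motive $(F,\Pi)$ has cohomology only in degree $2$. Hence its endomorphism $U\circ\Pi$ is invertible modulo homological equivalence, by the Cayley--Hamilton theorem.

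The motive of the Fano surface of a smooth cubic threefold is finite-dimensional \cite{Dia,Lat}. Homologically trivial endomorphisms of its summands are therefore nilpotent \cite[Proposition 7.5]{Kim}. So $U\circ\Pi$ has an inverse $U'$ in the endomorphism ring of $(F,\Pi)$. We take $\Xi=R\circ U'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PPhi}]
Let $\varphi_0\colon J\to B$ be the homomorphism induced by $\varphi$, and put $\varphi_1=\varphi_0\circ\iota$. Then $\varphi_1$ is a translate of $m\varphi$, and $\varphi_1\circ g=[\alpha_g]\circ\varphi_1$ for $g\in G$. The surface $S_1=\varphi_1(F)$ is not a translate of an abelian subvariety. It is admissible by Proposition~\ref{Padmissible} and Lemma~\ref{Lnull}\eqref{null3}. By Proposition~\ref{Pchow} we may define
\begin{align*}
\Phi_0(z)&=h_Q\bigl((\varphi_0\times\varphi_1)_*((z\times F)\cdot\Xi)\bigr),\\
\Phi(z)&=\frac1m\sum_{g\in\Aut(X)}\Phi_0(g_*z).
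\end{align*}

\eqref{Phi1} By the projection formula, $(Z\times F)\cdot\Xi=(\iota\times1)_*\Pi$. Moreover $(\varphi_1\times\varphi_1)_*\Gamma_g=([\alpha_g]\times1)_*\Delta_*\varphi_{1*}[F]$. Since $Z$ is invariant, \eqref{EQ} gives
$$\Phi(Z)=\frac1{\#G}\sum_{g\in G}\sgn(g)\,\alpha_g^3\;h_\Theta(\varphi_{1*}[F])=h_\Theta(\varphi_{1*}[F]).$$
This is positive by (H3).

\eqref{Phi2} The projection formula and Lemma~\ref{LXi} give a factor $n^2$, and \eqref{EQ} gives a factor $n^3$.

\eqref{Phi3} Let $\mathcal Z'$ be the average of $\mathcal Z$ over $\Aut(X)$. Then $\Phi(\mathcal Z_t)=\Phi_0(\mathcal Z'_t)$, and $\mathcal Z'^*$ vanishes on all of $H^5(J)$. We have $\Phi_0(\mathcal Z'_t)=h_Q(Y_t)$, where
$$Y=(1\times\varphi_0\times\varphi_1)_*\bigl((\mathcal Z'\times F)\cdot(T\times\Xi)\bigr)\in\CH_3(T\times B\times S_1).$$
The projection formula shows that $\pr_{T*}(Q^3\cdot Y)=\mathcal Z'^*W$, where
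$$W=\pr_{J*}\bigl(\Xi\cdot(\varphi_0\times\varphi_1)^*Q^3\bigr)\in\CH^3(J)\otimes K.$$
Since $[-1]^*W=-W$, the class $W$ is homologically trivial. The Abel--Jacobi invariant of $\mathcal Z'^*W$ is the image of that of $W$ under the map of intermediate Jacobians induced by $\mathcal Z'^*\colon H^5(J)\to H^1(T)$. This map is zero, so $\mathcal Z'^*W=0$ in $\Pic(T)\otimes K$ by Abel's theorem. Now apply Proposition~\ref{Pfamily}.
\end{proof}

\begin{cor}\label{CPhi}\leavevmode
\begin{enumerate}
\item\label{C1} For every Albanese embedding $F\subset J$ we have $\Phi(F)=m^{-5}\Phi(Z)>0$.
\item\label{C2} If $E_\lambda$ is not isogenous to $E$, or if $\lambda=0$, then $\Phi$ vanishes on algebraically trivial cycles.
\end{enumerate}
\end{cor}

\begin{proof}
\eqref{C1} Let $x\in J(\Qbar)$, and choose a smooth projective connected curve $T\to J$ whose image contains $0$ and $x$. Let $\mathcal Z$ be the family of translates of $Z$ parametrized by $T$. The map $\mathcal Z^*$ factors through the contraction $H^5(J)\to H^1(J)$ with the homology class of $Z$. This contraction is $\Aut(X)$-equivariant, so it kills the invariants by Lemma~\ref{Lcoh}\eqref{coh1}. By Proposition~\ref{PPhi}\eqref{Phi3}, $\Phi$ takes the same value on all translates of $Z$. One of these translates is $[m]_*F$, and the claim follows from Proposition~\ref{PPhi}\eqref{Phi2}.

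\eqref{C2} Polarizable Hodge structures are semisimple. So by Lemma~\ref{Lcoh}\eqref{coh2}, there is no non-zero morphism from $H^5(J)^{\Aut(X)}$ to $H^1(T)(-2)$, for any curve $T$. Thus Proposition~\ref{PPhi}\eqref{Phi3} applies to every family $\mathcal Z$.
\end{proof}

\subsection{Proof of the main theorem}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume that $X=X_\lambda$. The Fermat cubic is $X_0$. Over $\Qbar$, Proposition~\ref{PPhi}\eqref{Phi2} and Corollary~\ref{CPhi}\eqref{C1} give
$$\Phi(F-F^-)=2\Phi(F)>0.$$
Together with Corollary~\ref{CPhi}\eqref{C2}, this proves all three statements over $\Qbar$.

Suppose now that one of them fails over $\C$. The parameter $\lambda$, the embedding of $F$, and a rational or algebraic equivalence between a non-zero multiple of $F-F^-$ and zero are all defined over a finitely generated $\Qbar$-subalgebra of $\C$. They specialize at every $\Qbar$-point of a dense open subset of its spectrum. If $\lambda$ is algebraic, specialization does not change it. If $\lambda$ is transcendental, its specializations take all but finitely many values, and we choose one for which $E_\lambda$ has no complex multiplication. In either case we contradict the statement over $\Qbar$.
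\end{proof}

\subsection{The modified diagonal of the Fano surface}
For a point $o\in F$ and a non-empty subset $I\subset\{1,\dots,5\}$, let $\Delta_I\subset F^5$ be the copy of $F$ on which the coordinates in $I$ are equal and the others are $o$. Following O'Grady \cite{OG}, the fifth modified diagonal is
$$\Gamma^5(F,o)=\sum_I(-1)^{5-\#I}\Delta_I.$$

\begin{cor}
Theorem~\ref{Tmain} holds with $\Gamma^5(F,o)$ in place of $F-F^-$, for every $o\in F$.
\end{cor}

\begin{proof}
By specialization as above, we may work over $\Qbar$. Embed $F$ in $J$ so that $o$ maps to $0$. The sum map $F^5\to J$ sends $\Delta_I$ to $[\#I]_*F$. The value of $\Phi$ on the image of $\Gamma^5(F,o)$ is therefore
$$\sum_{n=1}^5(-1)^{5-n}\binom5n n^5\,\Phi(F)=120\,\Phi(F)\ne0.$$
Corollary~\ref{CPhi} completes the proof.
\end{proof}

\begin{thebibliography}{BLLS}

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Foundations of the theory of Fano schemes}, Compositio Math. \textbf{34} (1977), 3--47.

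\bibitem[BS]{BS} A.~Beauville and C.~Schoen, \emph{A non-hyperelliptic curve with torsion Ceresa cycle modulo algebraic equivalence}, arXiv:2106.08390.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Height pairing between algebraic cycles}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 1--25.

\bibitem[BLLS]{BLLS} D.~Bisogno, W.~Li, D.~Litt and P.~Srinivasan, \emph{Group-theoretic Johnson classes and non-hyperelliptic curves with torsion Ceresa class}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~8.

\bibitem[Blo1]{Blo1} S.~Bloch, \emph{Algebraic cycles and values of $L$-functions}, J. Reine Angew. Math. \textbf{350} (1984), 94--108.

\bibitem[Blo2]{Blo2} S.~Bloch, \emph{Height pairings for algebraic cycles}, J. Pure Appl. Algebra \textbf{34} (1984), 119--145.

\bibitem[BGS]{BGS} J.-B.~Bost, H.~Gillet and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

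\bibitem[Cer]{Cer} G.~Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. \textbf{117} (1983), 285--291.

\bibitem[CG]{CG} C.~H.~Clemens and P.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[CNP]{CNP} A.~Collino, J.~C.~Naranjo and G.~P.~Pirola, \emph{The Fano normal function}, J. Math. Pures Appl. \textbf{98} (2012), 346--366.

\bibitem[Dia]{Dia} H.~Diaz, \emph{The motive of the Fano surface of lines}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 925--930.

\bibitem[Fas]{Fas} L.~Fassina, \emph{The rank of the Fano normal function via the Fermat cubic}, arXiv:2611.12276.

\bibitem[GZ]{GZ} Z.~Gao and S.-W.~Zhang, \emph{Heights and periods of algebraic cycles in families}, arXiv:2407.01304.

\bibitem[GK]{GK} G.~van der Geer and A.~Kouvidakis, \emph{A note on Fano surfaces of nodal cubic threefolds}, Adv. Stud. Pure Math. \textbf{58} (2010), 27--45.

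\bibitem[Har]{Har} B.~Harris, \emph{Homological versus algebraic equivalence in a Jacobian}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1157--1158.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge University Press, 2023.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Kim]{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem[LS1]{LS1} J.~Laga and A.~Shnidman, \emph{Ceresa cycles of bielliptic Picard curves}, arXiv:2312.12965.

\bibitem[LS2]{LS2} J.~Laga and A.~Shnidman, \emph{Vanishing criteria for Ceresa cycles}, arXiv:2406.03891.

\bibitem[Lat]{Lat} R.~Laterveer, \emph{A remark on the motive of the Fano variety of lines of a cubic}, Ann. Math. Qu\'ebec \textbf{41} (2017), 141--154.

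\bibitem[OG]{OG} K.~O'Grady, \emph{Computations with modified diagonals}, Rend. Lincei Mat. Appl. \textbf{25} (2014), 249--274.

\bibitem[Rou]{Rou} X.~Roulleau, \emph{Fano surfaces with 12 or 30 elliptic curves}, Michigan Math. J. \textbf{60} (2011), 313--329.

\bibitem[Sch]{Sch} C.~Schoen, \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. \textbf{53} (1986), 771--794.

\bibitem[SS]{SS} A.~Shnidman and N.~Sweeting, \emph{Griffiths non-vanishing in families of triple products of curves}, arXiv:2612.00332.

\bibitem[Zh95]{Zh95} S.-W.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\bibitem[Zh98]{Zh98} S.-W.~Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. \textbf{147} (1998), 159--165.

\bibitem[Zh10]{Zh10} S.-W.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. \textbf{179} (2010), 1--73.

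\end{thebibliography}

\end{document}
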